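\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$\medskip}
\newenvironment{definition}{\par\medskip{\bf Definition.} }{\par\medskip}
\newenvironment{remark}{\par\medskip{\bf Remark.} }{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\overline{\Delta}}

\title{On the density of ordinary differential equations with vanishing Wilczynski invariants}
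\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Systems of ODEs with vanishing Wilczynski invariants are those which induce twistor geometries on their solution spaces. We show that this class is flexible. Every scalar equation of order at most four, every system of two equations of second order, and every linear system of any size and order is locally a limit of such systems, in the sense of uniform convergence of solutions.

In particular, the null surfaces of any three-dimensional Lorentzian metric are locally approximated by those of Einstein--Weyl structures. The proof realises finitely many solutions as boundaries of holomorphic discs, using the quasipositivity of the braid that they form.
\end{abstract}

\section{Introduction}
Consider a smooth system $(F)$ of $m$ equations of order $k+1\geq 2$,
$$
x^{(k+1)}=F(t,x,x',\ldots,x^{(k)}),\qquad x\in\R^m.
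$$
It is called \emph{Wilczynski-flat} if its linearisation along every solution can be locally reduced to $z^{(k+1)}=0$ by a change of the variable $t$ and a $t$-dependent linear change of the unknowns. Equivalently, the invariants of E.~J.~Wilczynski \cite{W}, extended to nonlinear systems by B.~Doubrov \cite{D}, vanish. In the language of W.~Kry\'nski \cite{K}, the operators $K_i$ of the pair $(\mathcal X,\mathcal V)$ associated with $(F)$ are zero for projective vector fields. This amounts to $km^2-1$ partial differential equations for the $m$ components of $F$.

The canonical connections and frames of \cite{DKM,K} reduce contact equivalence to the comparison of invariants. Their main geometric applications concern Wilczynski-flat systems, whose solution spaces carry special structures. These are conformal Lorentzian metrics for equations of order three (S.-S.~Chern \cite{C}), torsion-free $\mathrm{GL}(2)$-structures for order four (R.~Bryant \cite{B}), and half-flat metrics of split signature for pairs of second order (D.~Grossman \cite{G}). For higher orders see \cite{D,DT}. A.~\v Cap, B.~Doubrov and D.~The \cite{CDT} proved that Wilczynski-flat equations form C-classes in the sense of E.~Cartan: their differential invariants are first integrals, so that generic ones are solved without integration.

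We ask how far an arbitrary system is from this class. Since the class is defined by differential equations, overdetermined in most cases, one expects it to be closed and very small. We show that this expectation fails if systems are compared through their solutions.

\begin{theorem}\label{main}
Assume that either $m(k+1)\leq 4$ and $F$ is arbitrary, or $F$ is linear and $k,m$ are arbitrary. For every point $(t_*,\xi_*)$ of the domain of $F$ there are an interval $I$ around $t_*$, points $t_0<\cdots<t_k$ in $I$ and a neighbourhood $U$ of $\xi_*$ with the following property. For every $\eta>0$ there is a smooth Wilczynski-flat system $(G)$ of $m$ equations of order $k+1$, defined on an open set of $k$-jets, such that
\begin{enumerate}
\item the solutions of $(G)$ are defined on $I$, and exactly one of them takes any prescribed values at $t_0,\ldots,t_k$;
\item if $x$ solves $(F)$ and has initial data in $U$ at $t_*$, and $y$ is the solution of $(G)$ with $y(t_l)=x(t_l)$ for $l=0,\ldots,k$, then $\sup_I|x-y|<\eta$.
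\end{enumerate}
Moreover, one change of the variable $t$ serves for all linearisations of $(G)$.
\end{theorem}

The first alternative contains the three geometries of Chern, Bryant and Grossman. The second shows that in every order the Wilczynski invariants of a limit of Wilczynski-flat systems can be arbitrary functions of $t$. The last assertion says that $(G)$ belongs to a still narrower class. For $m=1$ the hypersurfaces $\{y(t)=\mathrm{const}\}$ form a Veronese web \cite{GZ} on the solution space, and such webs are described by the dispersionless Hirota hierarchy \cite{Z,DK}.

For one linear equation the result is global. Recall that an equation of order $k+1$ is \emph{disconjugate} on an interval if its nonzero solutions have at most $k$ zeros there, counted with multiplicity.

\begin{theorem}\label{global}
Let $(F)$ be a scalar linear homogeneous equation, disconjugate on a compact interval $I$. Then the conclusion of Theorem~\ref{main} holds for this $I$, any distinct $t_0,\ldots,t_k\in I$ and any bounded $U$. For every $N$, almost every $N$-tuple of solutions of $(F)$ consists of exact solutions of one Wilczynski-flat equation.
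\end{theorem}

In dimension three we obtain a statement on causal structures. By a \emph{complete null family} of a conformal Lorentzian structure we mean a smooth family of functions $x(\theta,\cdot)$, $\theta\in S^1$, whose differentials run once through the null directions at every point.

\begin{corollary}\label{EW}
Near any point, every three-dimensional Lorentzian metric has a complete null family which is a uniform limit of complete null families of Einstein--Weyl structures. The approximating null surfaces are totally geodesic.
\end{corollary}

Uniform convergence of solutions is the natural topology for incidence and causal relations. It does not erase all structure: closure theorems, such as the theorem of Desargues for $x''=0$, pass to the limit. Our results are analogous to the Nash--Kuiper theorem, except that the approximating objects are smooth. We claim no convergence of the right-hand sides, and Section~6 shows that for $m=1$ the derivatives with respect to the boundary values cannot converge unless $(F)$ is Wilczynski-flat. We do not know whether Theorem~\ref{main} holds for all nonlinear systems with $m(k+1)\geq5$. Proposition~\ref{realisation} gives a sufficient condition, in terms of braids, which is valid in every dimension.

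The proof combines ideas from two subjects. Veronese webs were obtained from a nonlinear Riemann problem by I.~Zakharevich \cite{Z}, and real twistor geometries were obtained from holomorphic discs by C.~LeBrun and L.~Mason \cite{LM} and by F.~Nakata \cite{N}. Section~3 is a version of this construction, in the tradition of \cite{S,F,We}, and we prove the form that we need. Section~4 adapts the method by which L.~Rudolph \cite{R} realised quasipositive braids by algebraic curves. The relation between real curves and quasipositivity is due to S.~Orevkov \cite{O}; see also \cite{RS} for pseudolines. To our knowledge the density statements are new, as is this use of braids in the geometry of ODEs.

\section{Veronese Families}
For an integer $d\geq0$ let $\cA_d$ be the space of smooth functions $x\colon\R\to\R$ with $x(\theta+2\pi)=(-1)^dx(\theta)$. Let $\cT_d\subset\cA_d$ be the $(d+1)$-dimensional space of real functions of the form
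$$
p(\theta)=e^{-id\theta/2}P(e^{i\theta}),
$$
where $P$ is a polynomial of degree at most $d$. The roots of $P$, including those at infinity, are symmetric with respect to the unit circle. A nonzero $p\in\cT_d$ has at most $d$ complex zeros per period. Zeros are always counted with multiplicity. Equivalently, $p=\cos^d(\theta/2)\,Q(\tan(\theta/2))$ with $Q$ a real polynomial of degree at most $d$.

A \emph{parameter} is an increasing diffeomorphism $\sigma$ of $\R$ with $\sigma(\theta+2\pi)=\sigma(\theta)+2\pi$. It is \emph{$m$-symmetric} if $\sigma(\theta+2\pi/m)=\sigma(\theta)+2\pi/m$.

\begin{definition}
A \emph{Veronese family} with parameter $\sigma$ is a smooth function $y(\theta,s)$ on $\R\times\R^{d+1}$, with \emph{members} $y(\cdot,s)\in\cA_d$, such that
\begin{itemize}
\item[(V1)] for every $s$, the derivatives $\partial_{s_j}y(\cdot,s)$ form a basis of the space $\{\mu_s\cdot(p\circ\sigma)\mid p\in\cT_d\}$, for some smooth function $\mu_s>0$;
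\item[(V2)] $y(\cdot,s)-y(\cdot,\tilde s)$ has at most $d$ zeros per period if $s\neq\tilde s$;
\item[(V3)] any values at any $d+1$ distinct points of a period are taken by some member.
\end{itemize}
\end{definition}
Thus the values at $d+1$ such points are global coordinates on the family.

A scalar family produces a system if we read it on $m$ arcs at once. For a function $p$ put
$$
\bar p(t)=\big(p(t+2\pi j/m)\big)_{j=0,\ldots,m-1}\in\R^m.
$$

\begin{lemma}\label{systems}
Let $d+1=m(k+1)$, and let $y$ be a Veronese family with an $m$-symmetric parameter $\sigma$. Then the functions $\bar y(\cdot,s)$ are the solutions of a Wilczynski-flat system of order $k+1$. All its linearisations are trivialised with the same local change of the variable $t$.
\end{lemma}
\begin{proof}
For fixed $t$, the map sending $s$ to the $k$-jet of $\bar y(\cdot,s)$ at $t$ is injective by (V2), and it is a local diffeomorphism by (V1). So the $(k+1)$-st derivative is a smooth function on an open set of $k$-jets. This defines the system.

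Let $e_1,\ldots,e_m$ be a basis of $\cT_{m-1}$. Comparing frequencies, we see that every $p\in\cT_d$ is uniquely of the form $\sum_ne_n(\theta)q_n(m\theta)$ with $q_n\in\cT_k$. We have $q_n(m\theta+2\pi j)=(-1)^{kj}q_n(m\theta)$. The matrix $(e_n(\theta+2\pi j/m))$ is invertible, because a nonzero element of $\cT_{m-1}$ has fewer than $m$ zeros per period. Hence
\begin{equation}\label{model}
\bar p(\theta)=E(\theta)\,Q(\tan(m\theta/2)),\qquad |\theta|<\pi/m,
\end{equation}
where $E(\theta)$ is an invertible matrix independent of $p$, and $Q$ runs over all $\R^m$-valued polynomials of degree at most $k$. Since $\cT_d$ is invariant under translations, a similar formula holds near every $\theta$. By (V1) and the symmetry of $\sigma$, the solutions of a linearised system are the functions $\bar p(\sigma(t))$, multiplied by a fixed positive diagonal matrix function. So \eqref{model} trivialises that system.
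\end{proof}

The next lemma shows that finitely many members control the whole family.

\begin{lemma}\label{sandwich}
Let $J$ be a compact interval and let $\theta_0,\ldots,\theta_d\in J$ be distinct modulo $2\pi$. Let $\Omega\subset\R^{d+1}$ be open and let $x\colon J\times\Omega\to\R$ be continuous, with $x(\theta_j,s)=s_j$. For every compact $K\subset\Omega$ and $\eta>0$ there are $N$ and a nonempty open set $\cO\subset\Omega^N$ with the following property. If $(s^1,\ldots,s^N)\in\cO$, and a Veronese family has members equal to $x(\cdot,s^1),\ldots,x(\cdot,s^N)$ on $J$, then for all $s\in K$ its member with the values $s_j$ at $\theta_j$ is $\eta$-close to $x(\cdot,s)$ on $J$.
\end{lemma}
\begin{proof}
Choose $\rho>0$ so that $s\in K$ and $\max_j|\tilde s_j-s_j|\leq\rho$ imply $\tilde s\in\Omega$ and $|x(\cdot,\tilde s)-x(\cdot,s)|<\eta$. Let $\cO$ be a small neighbourhood of a sufficiently fine finite net. Then every tuple in $\cO$ meets each of the cubes
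$$
\{\tilde s\mid 0<\ve_j(\tilde s_j-s_j)<\rho\ \mbox{ for all }j\},\qquad s\in K,\quad\ve_j=\pm1.
$$
Parametrise the Veronese family by its values at the points $\theta_j$. By (V1),
\begin{equation}\label{lagrange}
\partial_{s_j}y(\theta,s)=\frac{\mu_s(\theta)}{\mu_s(\theta_j)}\,\ell_j(\sigma(\theta)),
\end{equation}
where $\ell_j\in\cT_d$ is the Lagrange basis for the nodes $\sigma(\theta_0),\ldots,\sigma(\theta_d)$. For fixed $\theta$ the sign of \eqref{lagrange} does not depend on $s$. Choose $\ve_j$ according to these signs, and take $s^a$ in the corresponding cube. Then
$$
y(\theta,s)\leq y(\theta,s^a)=x(\theta,s^a)<x(\theta,s)+\eta.
$$
The opposite cube gives the lower bound.
\end{proof}

\section{Holomorphic Discs}
Let $d\geq1$ and let $\Delta$ be the unit disc. Fix a parameter $\sigma$ and a smooth $2\pi$-periodic family $\Psi_\theta$ of diffeomorphisms of $\C$, all equal to the identity outside one compact set. No smallness is assumed. Put
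$$
C(\theta,x)=\Psi_\theta(e^{id\theta/2}x),\qquad x\in\R.
$$
We regard a $2\pi$-periodic function of $\theta$ as a function of the point $e^{i\sigma(\theta)}\in\partial\Delta$. Let $\cS$ be the set of all $y\in\cA_d$ for which $C(\theta,y(\theta))$ extends holomorphically to $\Delta$.

\begin{proposition}\label{discs}
If $\cS$ is not empty, then it is the set of members of a Veronese family with parameter $\sigma$.
\end{proposition}

We use the standard boundary regularity of holomorphic maps \cite[Theorems B.4.1 and B.4.2]{MS}. A holomorphic map of class $C^1$ with boundary on a smooth totally real submanifold is smooth. A sequence of such maps which is locally bounded in $C^1$, with smoothly convergent boundary conditions, has a subsequence converging locally in $C^\infty$ up to the boundary. We apply this to graphs in $\C^2$. The graphs of our extensions have boundary on the totally real surface $\{(e^{i\sigma(\theta)},C(\theta,x))\}$.

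\medskip
\begin{proof}
The proof has three parts.

{\bf The linear problem.}
Let $A(\theta)$ be a smooth nonvanishing function such that $Ae^{-id\theta/2}$ is periodic with winding number zero. Then $A=e^{id\sigma/2}e^g/\mu$, where $g$ is holomorphic in $\Delta$ and smooth on $\cD$, and $\mu>0$. A product $e^{id\sigma/2}v$, with $v\in\cA_d$, is the same as a function on the circle whose Fourier coefficients satisfy $c_{d-l}=\overline{c_l}$. This gives two facts.
\begin{itemize}
\item[(a)] For $v\in\cA_d$, the product $Av$ extends holomorphically if and only if $v=\mu\cdot(p\circ\sigma)$ with $p\in\cT_d$.
\item[(b)] The part of $Av$ with negative frequencies can be prescribed arbitrarily, also in the H\"older spaces $C^{l,\alpha}$.
\end{itemize}
For $y,\tilde y\in\cA_d$ consider
$$
A(\theta)=\int_0^1\partial_xC\big(\theta,\lambda y(\theta)+(1-\lambda)\tilde y(\theta)\big)\,d\lambda.
$$
This is a divided difference of the embedding $C(\theta,\cdot)$, so it does not vanish. Hence the winding number of $Ae^{-id\theta/2}$ is independent of $y$ and $\tilde y$. It is zero: for $y=L\cos(d\theta/2)$ and $\tilde y=L\sin(d\theta/2)$, the function $Ae^{-id\theta/2}$ tends uniformly to $1$ as $L\to\infty$.

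If $y,\tilde y\in\cS$, then $A\cdot(y-\tilde y)$ extends holomorphically, and (a) gives (V2). Now take $\tilde y=y$. By (a), (b) and the implicit function theorem, $\cS$ is a submanifold of dimension $d+1$ in every $C^{l,\alpha}$, $l\geq1$, with tangent spaces as in (V1). Evaluation at $d+1$ distinct points $\theta_j$ of a period is therefore an injective local diffeomorphism $\cS\to\R^{d+1}$. If it is proper, then it is onto and its inverse is smooth into every $C^{l,\alpha}$. So it remains to prove properness.

{\bf A gradient estimate.}
Fix a holomorphic $g$ with $\im g=d(\theta-\sigma(\theta))/2$ on the boundary. For $y\in\cS$ let $f$ be $e^{-g}$ times the extension of $C(\theta,y(\theta))$, and put
$$
u(w)=e^{-idw/2}f(e^{iw}),\qquad\im w\geq0.
$$
For real $w$ the value $u(w)$ lies on an embedded line $\Gamma_w\subset\C$. This line depends smoothly and $4\pi$-periodically on $w$, and it coincides with $\R$ outside a fixed disc $|z|<R$. Let $\Lambda=1+\max|f|$ and $M=\max|f'|$. We write $c$ for constants independent of $y$. On the strip $0\leq\im w\leq1$ we have
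\begin{equation}\label{strip}
|u'|\leq c(M+\Lambda),\qquad|\im u|\leq R+c\Lambda\,\im w,
\end{equation}
the second inequality by the maximum principle.

We claim that $M\leq c\Lambda$. Suppose that $M/\Lambda\to\infty$ along a sequence. The maximum of $|f'|$ is attained at a point $e^{iw_0}$ with $w_0\in[0,2\pi]$, and $|u'(w_0)|\geq M-c\Lambda$. Pass to a subsequence along which $u(w_0)$ either converges or tends to infinity. Put $\kappa=0$ in the first case and $\kappa=u(w_0)\in\R$ in the second, and let
$$
v(z)=u(w_0+z/M)-\kappa.
$$
These functions have uniformly bounded derivatives, and a subsequence converges locally in $C^\infty$ on the closed upper half-plane. The limit $v_\infty$ is not constant, since $|v_\infty'(0)|\geq1$. By \eqref{strip}, $|\im v_\infty|\leq R$. Its boundary values lie on a single embedded line $\Gamma$, which is one of the $\Gamma_w$ or is $\R$.

The function $\tanh(z/R)$ is bounded and injective on $|\im z|\leq R$, and it maps $\Gamma$ into a compact Jordan arc. So $\tanh(v_\infty/R)$ is a bounded holomorphic function with boundary values in that arc. Compose it with polynomials and apply the maximum principle for bounded functions on the half-plane. We find that its image lies in the polynomial hull of the arc. By Runge's theorem this hull is the arc itself, which contradicts the open mapping theorem. The claim follows.

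{\bf Properness.}
Take a sequence in $\cS$ with bounded values $y(\theta_j)$. If $\Lambda\to\infty$, then by the claim a subsequence of $f/\Lambda$ converges uniformly on $\cD$ to a nonzero holomorphic function. The corresponding limit of $u/\Lambda$ is real on $\R$, so it belongs to $\cT_d$. It vanishes at the $d+1$ points $\sigma(\theta_j)$, which is impossible. Hence $\Lambda$ and $M$ are bounded, and a subsequence converges in $C^\infty$ to an element of $\cS$.
\end{proof}

\section{Braids}
We now choose $\Psi$ and $\sigma$ so that $\cS$ contains given functions. For a map $f=(f_1,\ldots,f_N)$ we write $f_{ab}=f_a-f_b$, and we call a zero of $f_{ab}$, $a\neq b$, a \emph{collision}. Let $\Conf_N\subset\C^N$ be the set of points with distinct coordinates.

A tuple $x\in\cA_d^N$ is \emph{simple} if all zeros of all $x_{ab}$ are simple and no three of the functions agree at a point. It then defines a loop in $\Conf_N$, that is, a pure braid:
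$$
\beta_x(\theta)=e^{id\theta/2}\big(x(\theta)+ix'(\theta)\big).
$$

\begin{definition}
A simple tuple $x$ is \emph{fillable} if $\beta_x$, viewed as a function of $e^{i\theta}$, extends to a continuous map $f\colon\cD\to\C^N$ with finitely many collisions, such that $f$ is smooth near each collision and the colliding differences $f_{ab}$ have positive Jacobian there.
\end{definition}
This is a form of quasipositivity. It depends only on the free homotopy class of $\beta_x$ in $\Conf_N$.

\begin{proposition}\label{realisation}
Let $x\in\cA_d^N$ be simple and fillable. For every $m$, the functions $x_1,\ldots,x_N$ are members of a Veronese family with an $m$-symmetric parameter.
\end{proposition}
\begin{proof}
Call a smooth loop $\gamma(\theta)\in\C^N$ \emph{admissible} if each $\gamma_{ab}$ has the same zeros as $x_{ab}$, and $\gamma_{ab}'\neq0$ at them. We will deform $e^{id\theta/2}x$, through admissible loops, into the boundary of a holomorphic disc.

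{\bf A smooth disc.}
On a collar of $\partial\Delta$ put
$$
f(e^{i\theta-\nu})=e^{id\theta/2}\big(x(\theta)+i\nu x'(\theta)\big),\qquad0\leq\nu\leq1.
$$
The only collisions in the collar are on $\partial\Delta$. At each of them the differential of $f_{ab}$ is nonzero and complex linear. Extend $f$ to $\cD$ by the filling, and smooth it away from $\partial\Delta$ and from the collisions. After a small perturbation, different pairs collide at different interior points. The Jacobians at these points are positive. So, composing $f$ with a diffeomorphism of the disc supported near them, we can make the differential of each $f_{ab}$ complex linear at all its zeros.

Near a collision point $z$, deform $f$ with a cutoff function to the affine map $f(z)+(\tau-z)\,\partial f(z)$ of $\tau\in\C$. For a pair colliding at $z$, this changes $f_{ab}$ by $O(|\tau-z|^2)$. If the support is small, no collision is created and the boundary loop stays admissible. We may thus assume that $f$ is complex affine near every collision point.

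{\bf A holomorphic disc.}
Take a nonempty finite set of closed radii of $\cD$ which contains all collision points and is invariant under rotation by $2\pi/m$. Let $K$ be the union of these radii and of small disjoint closed discs centred at the collision points. On each of these discs $f$ is affine, and we extend it by the same formula outside $\cD$ where necessary. The complement of $K$ is connected. By Mergelyan's theorem, $f|_K$ is a uniform limit of polynomial maps $\vp\colon\C\to\C^N$. Adding small interpolation polynomials, we arrange that $\vp=f$ at the collision points. By the Schwarz lemma on the small discs, a sufficiently good approximation satisfies $|\vp_{ab}-f_{ab}|\leq\frac14|f_{ab}|$ on $K$. Hence
\begin{equation}\label{half}
|\vp_{ab}-f_{ab}|\leq\tfrac12|f_{ab}|
\end{equation}
on a neighbourhood $W$ of $K\cap\cD$ in $\cD$.

Choose a smooth function $r\colon\R\to(0,1]$ with period $2\pi/m$, equal to $1$ near the angles of the chosen radii, such that the closure of
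$$
D=\{\rho e^{i\theta}\mid0\leq\rho<r(\theta)\}
$$
lies in $W$. The loops $f\big((1-\lambda+\lambda r(\theta))e^{i\theta}\big)$, $0\leq\lambda\leq1$, are admissible, because they do not move near the angles of the collision points. By \eqref{half}, so are the loops $((1-\lambda)f+\lambda\vp)(r(\theta)e^{i\theta})$. Altogether we obtain a smooth homotopy $\gamma^\lambda$ of admissible loops with
$$
\gamma^0(\theta)=e^{id\theta/2}x(\theta),\qquad\gamma^1(\theta)=\vp(r(\theta)e^{i\theta}).
$$

{\bf The boundary condition.}
There is a compactly supported vector field $Z_{\lambda,\theta}$ on $\C$, smooth in all variables and periodic in $\theta$, such that $Z_{\lambda,\theta}(\gamma^\lambda_a(\theta))=\partial_\lambda\gamma^\lambda_a(\theta)$ for all $a$. By a partition of unity it is enough to construct it locally. This is clear except where two of the points coincide, and three never do. Near such a coincidence take
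$$
Z(z)=\partial_\lambda\gamma_a+(z-\gamma_a)\,\frac{\partial_\lambda\gamma_{ab}}{\gamma_{ab}}.
$$
The quotient is smooth, since the zeros of $\gamma_{ab}$ are simple and do not depend on $\lambda$. Integrating in $\lambda$, we get diffeomorphisms $\Psi_\theta$ as in Section~3, with
\begin{equation}\label{match}
\Psi_\theta\big(e^{id\theta/2}x_a(\theta)\big)=\vp_a(r(\theta)e^{i\theta}).
\end{equation}

Let $\psi\colon\Delta\to D$ be a Riemann map with $\psi(0)=0$. It extends to a diffeomorphism of the closures, and it commutes with the rotation by $2\pi/m$. So the equation $\psi(e^{i\sigma(\theta)})=r(\theta)e^{i\theta}$ defines an $m$-symmetric parameter $\sigma$. By \eqref{match}, $\vp_a\circ\psi$ is a holomorphic extension of $C(\theta,x_a(\theta))$. Thus all $x_a$ belong to $\cS$, and Proposition~\ref{discs} applies.
\end{proof}

\section{Fillings}
We prove that solutions of differential equations form fillable tuples in two situations. The first is nonlinear. Fix a Euclidean norm on $\cT_d$.

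\begin{proposition}\label{elliptic}
Let $1\leq d\leq3$. There is $\ve>0$ with the following property. Let $B\subset\cT_d$ be an open ball, and let $x(\theta,p)=p(\theta)+h(\theta,p)$ be smooth on $\R\times B$, with $h(\cdot,p)\in\cA_d$ and
$$
\|h(\cdot,p)-h(\cdot,\tilde p)\|_{C^3}\leq\ve\|p-\tilde p\|.
$$
Then for almost every $(p^1,\ldots,p^N)\in B^N$ the tuple $(x(\cdot,p^a))_a$ is simple and fillable.
\end{proposition}
\begin{proof}
For small $\ve$ the differential of $x(\theta,\cdot)$ vanishes nowhere. By parametric transversality almost every tuple is simple.

Write $\tau=e^{iw}$ and $w=\theta+i\nu$, $\nu\geq0$. Let $\chi(\nu)$ be a cutoff function equal to $1$ for $\nu\leq1$ and to $0$ for $\nu\geq2$. With primes denoting derivatives in $\theta$, put
$$
\Phi(\tau,p)=e^{idw/2}\Big(p(w)+\chi(\nu)\big(h+i\nu h'-\tfrac12\nu^2h''\big)\Big).
$$
Near $\tau=0$ this is the polynomial $P$ corresponding to $p$. We claim that, if $\ve$ is small and $p\neq\tilde p$, then $\Phi(\cdot,p)-\Phi(\cdot,\tilde p)$ has positive Jacobian at each of its zeros in $\Delta$.

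Suppose not, and divide the offending differences by $\|p-\tilde p\|$. We obtain a sequence of functions of the same form as $\Phi$, whose data $(p,h)$ satisfy $p\to p_\infty\neq0$ and $h\to0$ in $C^3$. Each has a zero $w=\theta+i\nu$ at which the Jacobian is not positive. We pass to subsequences freely.

If $\nu\geq1$, the functions converge in $C^1$ on $|\tau|\leq e^{-1}$ to the polynomial of $p_\infty$. It then has a double root in $\Delta$, and by symmetry a second double root outside. This is impossible for $d\leq3$.

Let $0<\nu\leq1$ and $\theta\in[0,2\pi]$. The function $V=p(w)+h+i\nu h'-\frac12\nu^2h''$ satisfies $V=0$ and $|\partial V|\leq|\bar\partial V|$ at $w$. Let $T$ be the Taylor polynomial of $h$ of degree two at $\theta$, and let $g=p+T$. This is an entire function, real on $\R$. At the point $w$ we compute
$$
V=g(w),\qquad\bar\partial V=-\tfrac14\nu^2h''',\qquad\partial V=g'(w)-\tfrac14\nu^2h'''.
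$$
Hence $g(w)=0$ and $|g'(w)|\leq\frac12\nu^2|h'''|$. Put
$$
q(z)=\big((z-\theta)^2+\nu^2\big)\big(c_0+c_1(z-\theta)\big),
$$
where the real numbers $c_0,c_1$ are determined by $2i\nu(c_0+i\nu c_1)=-g'(w)$. Then $|c_0|,|c_1|\leq\frac14|h'''|$. The function $g+q$ has double zeros at $w$ and $\bar w$, and it converges locally uniformly to $p_\infty$. By Hurwitz's theorem $p_\infty$ has at least four zeros on one vertical line. This again contradicts $d\leq3$, and the claim is proved.

For a simple tuple put $f_a=\Phi(\cdot,p^a)$. Near the boundary,
$$
f_{ab}=e^{idw/2}\big(x_{ab}+i\nu x_{ab}'+O(\nu^2)\big),\qquad|x_{ab}+i\nu x_{ab}'|\geq c\nu
$$
with $c>0$. So for small $\nu>0$ the loop $f(e^{i\theta-\nu})$ lies in $\Conf_N$ and is homotopic to $\beta_x$. Inside this loop all collisions have positive Jacobian, and hence there are finitely many of them.
\end{proof}

\begin{remark}
This is the only place where the dimension is restricted. For $d\geq4$ an element of $\cT_d$ can have a non-real double zero, and a small non-holomorphic perturbation can produce a negative zero near it.
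\end{remark}

For linear equations there is a different filling, which works in all orders. It is a version of Rolle's theorem for braids.

\begin{proposition}\label{rolle}
Let $J$ be a compact interval of length less than $2\pi$, and let $\mathcal E$ be the solution space of a scalar linear equation of order $d+1$ which is disconjugate on $J$. Almost every tuple in $\mathcal E^N$ extends to a simple and fillable tuple in $\cA_d^N$.
\end{proposition}
\begin{proof}
By P\'olya's factorisation theorem (\cite{P}, \cite[Chapter 3]{Co}) there are smooth positive functions $\omega_0,\ldots,\omega_d$ on $J$ such that $\mathcal E$ consists of the functions $\omega_0u_0$, where
$$
u_j'=\omega_{j+1}u_{j+1}\quad(0\leq j<d),\qquad u_d=\mathrm{const}.
$$
Extend the $\omega_j$ as positive functions to a slightly larger interval $J'$, still of length less than $2\pi$. Given a tuple of solutions, we regard each $u_j$ as an $\R^N$-valued function on $J'$, and we put $u_{d+1}=0$.

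For each $t$, the values $u_0(t),\ldots,u_d(t)$ are linear coordinates on $\mathcal E^N$. Therefore almost every tuple has the following properties.
\begin{itemize}
\item For $a\neq b$ and $j<d$, the functions $(u_j)_{ab}$ and $(u_{j+1})_{ab}$ have no common zero.
\item At both ends of $J'$, each of $u_0,\ldots,u_d$ has distinct coordinates.
\item No three coordinates agree at a point of the curve $u_0$, or at a point of a segment from $u_j$ to $\pm u_{j+1}$, $j<d$, taken at an end of $J'$.
\end{itemize}

{\bf The filling.}
Define $f\colon J'\times[0,d]\to\C^N$ by
$$
f(t,j+\lambda)=i^j\big((1-\lambda)u_j+iu_{j+1}-\lambda u_{j+2}\big),\qquad0\leq\lambda\leq1,\quad0\leq j<d.
$$
This map is continuous. Fix a pair $a\neq b$ and write $\delta_j=(u_j)_{ab}$. At a collision, $\delta_{j+1}=0$ and $(1-\lambda)\delta_j=\lambda\delta_{j+2}$. The first equation has finitely many solutions $t$, all interior, and none if $j=d-1$. At such a $t$ both $\delta_j$ and $\delta_{j+2}$ are nonzero. Hence $0<\lambda<1$ and $\delta_j\delta_{j+2}>0$. The Jacobian with respect to $(t,\lambda)$ is
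$$
\omega_{j+2}\,\delta_{j+2}\,(\delta_j+\delta_{j+2})>0.
$$
It remains to identify the counterclockwise boundary loop of $f$.

{\bf The boundary loop.}
On the bottom side $f=u_0+iu_1$, and on the top side $f$ is the constant $i^du_d$. Consider a vertical side. Its $j$-th segment lies in the affine subspace $i^{j+1}u_{j+1}+i^j\R^N$, which is contained in $\Conf_N$. So we can route that segment through the point $i^{j+1}u_{j+1}$. We also insert a detour from the lower corner $u_0+iu_1$ to $u_0$ and back. The resulting path from $i^ju_j$ to $i^{j+1}u_{j+1}$ lies in the convex set
$$
\{i^j(c_0u_j+ic_1u_{j+1})\mid c_0,c_1\geq0,\ c_0+c_1>0\}\subset\Conf_N.
$$
We replace it by the arc $i^j(u_j\cos\alpha+iu_{j+1}\sin\alpha)$, $0\leq\alpha\leq\pi/2$. For either choice of sign,
\begin{equation}\label{arc}
u_j\cos\alpha+iu_{j+1}\sin\alpha=e^{\pm i\alpha}\Big(v_\pm\pm\frac i2\,\frac{dv_\pm}{d\alpha}\Big),\qquad v_\pm=u_j\cos^2\alpha\pm u_{j+1}\sin^2\alpha.
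\end{equation}
We use the upper sign on the right side, where $\alpha$ increases along the loop, and the lower sign on the left side, where it decreases. On each of the $2d$ arcs the phase then increases by $\pi/2$. The imaginary part of the bracket is a positive multiple of the velocity of its real part, for $0<\alpha<\pi/2$.

Thus the boundary loop is homotopic in $\Conf_N$ to a loop $e^{i\phi}(v+iz)$ of the following kind. The phase $\phi$ is continuous and increases by $d\pi$. The real curve $v$ consists of $u_0$ followed by $2d$ straight segments, and it is multiplied by $(-1)^d$ after one period. The real curve $z$ is continuous, and at every zero of $v_{ab}$ the numbers $z_{ab}$ and $v_{ab}'$ are nonzero and have the same sign.

Parametrise the loop by $\theta$, keeping $\theta=t$ on $J'$ away from its ends. There are no crossings at the corners of $v$, so we can smooth them without changing $v$ on $J$. Multiply $v$ by a positive periodic extension of $\omega_0|_J$. The result is a simple tuple $x\in\cA_d^N$ which extends the given solutions. The sign condition on $z$ is convex, so we can deform $z$ linearly to $x'$. We can also deform $\phi$ linearly to $d\theta/2$. Hence the boundary loop of $f$ is homotopic to $\beta_x$.
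\end{proof}

\section{Approximation}
{\bf Proof of Theorem \ref{main}.}
Let $x_*$ be the solution with initial data $(t_*,\xi_*)$. Substitute
$$
t=t_*+\lambda\tilde t,\qquad x=x_*(t)+\lambda^{k+1/2}\tilde x.
$$
The new right-hand side has the form
$$
\lambda^{1/2}\hat F\big(t_*+\lambda\tilde t,\lambda^{k+1/2}\tilde x,\ldots,\lambda^{1/2}\tilde x^{(k)}\big)
$$
with a fixed smooth $\hat F$. As $\lambda\to0$ it tends to zero, with all derivatives, on compact sets. It is linear and homogeneous if $F$ is linear.

Put $d=m(k+1)-1$. Apply the linear change of variables \eqref{model}, which takes the polynomials of degree at most $k$ to the functions $\bar p$, $p\in\cT_d$. We denote the new variables by $t$ and $x$ again. Let
$$
I=\Big[-\frac\pi{4m},\frac\pi{4m}\Big],\qquad I'=\Big[-\frac\pi{2m},\frac\pi{2m}\Big],\qquad J=\Big[-\frac\pi{2m},\,2\pi-\frac{3\pi}{2m}\Big],
$$
and fix $t_0<\cdots<t_k$ in $I$. Let $B\subset\cT_d$ be the open ball of radius $2$ about $0$. For $p\in B$ let $X(t,p)$ be the solution with the same $k$-jet as $\bar p$ at $t=0$. Then $X-\bar p\to0$ in $C^\infty(I'\times\overline B)$ as $\lambda\to0$.

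We merge the $m$ components into one function. Let $\chi$ be a cutoff function equal to $1$ on $I$ and supported in the interior of $I'$. Define $h(\cdot,p)\in\cA_d$ by
$$
h(t+2\pi j/m,p)=\chi(t)\big(X_j(t,p)-p(t+2\pi j/m)\big),\qquad|t|\leq\pi/m,\quad0\leq j<m,
$$
and put $x(\theta,p)=p(\theta)+h(\theta,p)$. Then $\bar x=X$ on $I$, and $h\to0$ in $C^\infty$.

Now fix $\lambda$ so small that the following two statements hold. First, evaluation at the $d+1$ points $t_l+2\pi j/m$ is a diffeomorphism of $B$ onto an open set $\Omega\subset\R^{d+1}$. Second, for every $N$ and almost every tuple in $B^N$, the functions $x(\cdot,p^a)|_J$ extend to a simple and fillable tuple. For $d\leq3$ the second statement is Proposition~\ref{elliptic}. If $F$ is linear, then $x$ is linear in $p$. For small $\lambda$ no $x(\cdot,p)$ with $p\neq0$ has $d+1$ zeros in $J$, since otherwise Rolle's theorem would give a nonzero limit in $\cT_d$ with $d+1$ zeros in $J$. So these functions are the solutions of a disconjugate equation, and Proposition~\ref{rolle} applies.

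Let $\eta>0$. Apply Lemma~\ref{sandwich}, with $K$ the image of the closed unit ball of $\cT_d$. The open set $\cO$ contains a tuple to which the second statement applies. Proposition~\ref{realisation} gives a Veronese family with an $m$-symmetric parameter that contains these functions on $J$. By Lemma~\ref{sandwich} its members are $\eta$-close on $J$ to the corresponding $x(\cdot,p)$, for all $\|p\|\leq1$. Lemma~\ref{systems} turns the family into a Wilczynski-flat system. Assertion 1 follows from (V2) and (V3). Assertion 2 holds, up to a constant factor in $\eta$, for the set $U$ of initial data of $X(\cdot,p)$, $\|p\|<1$.

Finally we return to the original variables. The changes of variables are independent of $\eta$ and affine in $x$, and they transform $t$ to a function of $t$. So they preserve all assertions, again up to a constant factor in $\eta$.
\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{global}.}
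Rescale $t$ so that $I$ has length less than $2\pi$, and take $J=I$, $d=k$, $m=1$. Proposition~\ref{rolle}, Proposition~\ref{realisation} and Lemma~\ref{systems} give the last assertion. By disconjugacy the values at $t_0,\ldots,t_k$ are coordinates on the solution space. Lemma~\ref{sandwich}, with $\Omega=\R^{k+1}$, gives the first assertion.
\hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{EW}.}
Choose coordinates $(p_0,p_1,p_2)$ in which the metric at the origin is $-dp_0^2+dp_1^2+dp_2^2$. By the method of characteristics, the eikonal equation has solutions $x(\theta,p)$ near the origin with
$$
x|_{p_0=0}=p_1\cos\theta+p_2\sin\theta,\qquad\partial_{p_0}x>0.
$$
They depend smoothly on $\theta$. As $\lambda\to0$, the functions $\lambda^{-1}x(\theta,\lambda p)$ converge in $C^\infty$ on bounded sets to $p_0+p_1\cos\theta+p_2\sin\theta$, the general element of $\cT_2$. So for small $\lambda$ they form a complete null family, and they satisfy the assumptions of Proposition~\ref{elliptic} on a ball.

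As above, Proposition~\ref{realisation} and Lemma~\ref{sandwich}, now with $J=[0,2\pi]$, give Veronese families $y(\theta,p)$ which converge uniformly to this family on a smaller ball. By (V1), the differential of $y(\theta,\cdot)$ is proportional to $\alpha_0+\alpha_1\cos\sigma(\theta)+\alpha_2\sin\sigma(\theta)$ for a coframe $(\alpha_0,\alpha_1,\alpha_2)$. Hence the level sets of the functions $y(\theta,\cdot)$ form a Veronese web. By the theorem of Dunajski and Kry\'nski \cite[Theorem 2.1]{DK}, the leaves of a three-dimensional Veronese web are totally geodesic null surfaces of a Lorentzian Einstein--Weyl structure of hyper-CR type.
\hfill$\Box$

\begin{remark}
Let $m=1$, and let $L_j(t)$ be the derivative of $y(t)$ with respect to the boundary value $y(t_j)$. By \eqref{lagrange}, the functions $1/L_0,\ldots,1/L_k$ span a space of dimension two, away from the nodes. The property of spanning at most two dimensions is closed under pointwise convergence. It also forces the linearised equation to be trivialisable. Indeed, if $1/L_j=\lambda_j(\xi,\zeta)$ for linear forms $\lambda_j$ and two functions $\xi,\zeta$, then the $L_j$ are, up to a common factor, $k+1$ independent forms of degree $k$ in $\xi$ and $\zeta$. Therefore our approximations cannot converge together with their first derivatives in the boundary values, unless $(F)$ is already Wilczynski-flat on the solutions considered.
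\end{remark}

\end{document}
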